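\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hq}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\X}{\hat X}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\df}{def}

\title{Completely localized Floquet systems and quantum walks}
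\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify driven single-particle systems on $\Z^d$, $d\geq2$, whose Floquet operator is localized at all quasi-energies. Neither a gap nor translation invariance is assumed. For each of the ten symmetry classes, and for walks, half-step operators and continuous drives, we construct an index from the time average of the direction in which the particle is seen from the origin. The index is constant along strongly continuous, uniformly localized deformations. Systems with equal index can be connected in norm, and every value occurs. For walks and static Hamiltonians this proves, for $d\geq 2$, the table of ultra-localized insulators predicted by Lapierre, Trifunovic, Neupert and Brouwer. For drives the classifying group is the direct sum of that table and Kitaev's. For random systems the index exists under the usual bound of dynamical localization and rules out localization at transitions and interfaces. Finally, we show that independent on-site disorder can turn a clean topological insulator of finite range into a non-trivial completely localized phase. Its surface is never localized, and its bulk has to delocalize before the disorder becomes strong.
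\end{abstract}

\section{Introduction}

A topological classification of lattice systems needs three ingredients: locality, a symmetry, and a condition which makes the system an insulator. The third is usually a spectral gap or a mobility gap at a distinguished energy. This leads to Kitaev's periodic table \cite{Kitaev} and to its counterparts for Floquet systems \cite{RLBL,RH} and quantum walks \cite{Long}. A driven system, however, has no ground state which would single out an energy. It insulates for arbitrary initial conditions only when \emph{all} of its states are localized. Such systems need not be trivial. The anomalous Floquet--Anderson insulator in two dimensions \cite{Titum} and the topologically localized insulator in three \cite{LNT} have no extended states in the bulk, and yet carry an integer invariant.

What a classification of driven systems says also depends on how much of the period is recorded. Cedzich, Geib, Werner and Werner \cite{CGWW} distinguish the Floquet operator, the evolution over half a period, and the whole drive. For gapped chiral systems in one dimension they obtain complete homotopy invariants for the half-step operator and relate the three descriptions. They leave higher dimensions open.

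For completely localized systems even the invariance of the proposed indices is a problem. In the physics literature one diagonalizes the system by a unitary $U$, assumes that $U$ is uniformly exponentially local, and takes the topological class of $U$ \cite{LNT,LTNB}. This assumption fails already for the Anderson model \cite{dRJLS}. Moreover, $U$ does not depend continuously on the system, because arbitrarily small perturbations create resonances which mix eigenvectors. There is no gap that would control this.

In this paper we give a complete homotopy classification of completely localized systems in all dimensions $d\geq2$, all ten symmetry classes and all three descriptions. We do not follow eigenvectors along deformations. Instead we average the direction observable $X/|X|$ over time. In a localized system the average differs from $X/|X|$ by a compact operator, and these differences form a precompact set along any uniformly localized deformation. Rounding the average to a conserved direction observable, and comparing it with the original one, gives the index.

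Section~\ref{sec:setting} fixes the setting, reviews earlier work and states the results. Section~\ref{sec:directions} collects the $K$-theory of direction observables, and Section~\ref{sec:index} constructs the index and a standard form. The classification is proved in Section~\ref{sec:proof} and related to timeframes in Section~\ref{sec:timeframes}. Section~\ref{sec:random} treats random systems and the Anderson model.

\section{Setting and main results}\label{sec:setting}

\subsection{Walks, half-steps and drives}\label{sec:scenarios}

Throughout, $d\geq2$. A symmetry class is specified by none, one or all three of the operators $\eta,\tau$ (antiunitary) and $\gamma$ (unitary). They commute, their squares are $\pm1$, and $\gamma=\eta\tau$ if all three are present. A \textbf{walk} is a unitary $W$ with
\begin{equation}
 \eta W\eta^*=W,\qquad \tau W\tau^*=W^*,\qquad \gamma W\gamma^*=W^* .
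\end{equation}
The exponentials $e^{i\theta h}$ of a self-adjoint $h$ satisfy these relations for all $\theta$ iff
\begin{equation}\label{eq:h}
 \eta h\eta^*=-h,\qquad \tau h\tau^*=h,\qquad \gamma h\gamma^*=-h .
\end{equation}
The symmetries together with a self-adjoint \emph{unitary} $h$ obeying \eqref{eq:h} have a unique irreducible representation $\cM$, the \textbf{minimal cell}, up to the sign of $h$ in the classes A, AI and AII. There we choose $h=1$. In the other classes $\eta$ or $\gamma$ swaps the two eigenspaces of $h$, each of which is a line or a Kramers pair. We place $N\geq1$ minimal cells at each site:
\begin{equation}
 \cH=\ell^2(\Lambda;\R)\otimes_\R\cM,\qquad \Lambda=\Z^d\times\{1,\dots,N\}.
\end{equation}
Let $\cD$ be the real algebra of complex linear operators on $\cM$ which commute with all symmetries. Let $\cD_0\supset\cD$ consist of those which commute with $\eta$. Conditions involving an absent symmetry are void.

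We call the seven classes containing $\tau$ or $\gamma$ \textbf{reflecting}. In these we write $O^\sigma=\sigma O\sigma^*$, where $\sigma$ is $\tau$ or $\gamma$. The choice is irrelevant if $O$ commutes with $\eta$. A \textbf{process} consists of a walk $W$ and a norm continuous family $(F(t))_{t\in I}$ of unitaries commuting with $\eta$, with $F(0)=1$. Following \cite{CGWW}, we distinguish three scenarios.
\begin{itemize}
\item[($W$)] \textbf{One step.} $I=\{0\}$, and only $W$ is given.
\item[($F$)] \textbf{Half-step}, in reflecting classes. $I=\{0,\frac12\}$, and $F=F(\frac12)$ determines the two timeframes $W=(F^\sigma)^*F$ and $W'=F(F^\sigma)^*$.
\item[($H$)] \textbf{Drive.} In reflecting classes $I=[0,\frac12]$ and $W$ is as in ($F$); the second half of the period is fixed by symmetry. In the classes A, D and C we take $I=[0,1]$ and $W=F(1)$.
\end{itemize}
A static Hamiltonian $H$ enters ($W$) through $W=e^{iH/c}$ with $c>\norm H$. To each scenario we attach the real C*-algebra $\cT$ of continuous functions $f:I\to\cD_0$ with
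\begin{equation}\label{eq:T}
 f(0)\in\cD,\qquad f(\tfrac12)\in\cD\ \text{ if }\max I=\tfrac12,\qquad f(1)=f(0)\ \text{ if }\max I=1 .
\end{equation}
Thus $\cT=\cD$ in ($W$) and $\cT=\cD\oplus\cD$ in ($F$).

Let $\X=(\X_1,\dots,\X_d)$ be multiplication by $\hat x=x/|x|$, with $\hat0=e_1$, and let $Q_R$ be the projection onto the sites with $|x|\geq R$. Let $\mathcal O$ be the set of all $W^n$ ($n\in\Z$), $F(t)$ and $F(t)^*$. A process is \textbf{localized} if it has the following properties.
\begin{itemize}
\item[(L1)] \textbf{Localization.} There is a function $\delta(R)\to0$ with $\norm{[\X_j,O]Q_R}\leq\delta(R)$ for all $j$, all $R$ and all $O\in\mathcal O$.
\item[(L2)] \textbf{Bounded degeneracy.} $W$ has pure point spectrum, with multiplicities at most some $m<\infty$.
\item[(L3)] \textbf{No defect modes.} As representations of the symmetries, $\ker(W\mp1)$ are direct sums of minimal cells.
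\end{itemize}
By (L1), a particle which starts far away keeps its direction for all times. For a single operator, (L1) is the $d$-dimensional version of essential locality, the spherical locality of \cite{CS}. Some condition like (L2) is indispensable, since otherwise all eigenvalues could be moved to $1$. Condition (L3) is automatic in the classes A, AI and AII, and whenever $\pm1$ are not eigenvalues.

A family of localized processes is \textbf{uniformly localized} if $\delta$ and $m$ can be chosen the same for all members. Processes \textbf{converge} if $W$ and $F(t)$ converge strongly, uniformly in $t$. A \textbf{deformation} is a uniformly localized path which is continuous in this sense. We ask for the classes of localized processes up to deformation, for the relation between the scenarios, and for the consequences in random systems.

\subsection{Review of earlier classifications}

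For gapped systems, complete invariants are known for one-dimensional walks \cite{Long} and chiral half-step operators \cite{CGWW}. Chung and Shapiro \cite{CS} have recently identified the path components of gapped, spherically local bulk Hamiltonians with Kitaev's table in all dimensions. Loops of unitaries are classified in $K$-theory by the same table \cite{RH}.

For completely localized drives in $d=2$ without symmetry, Shapiro and Tauber \cite{ST} proved that the winding number of \cite{Titum} is well defined and obeys bulk-edge correspondence. Winding numbers for localized, quasi-periodically driven systems were proposed in \cite{LCC}. The three-dimensional static phase was discovered in \cite{LNT}. Lapierre, Trifunovic, Neupert and Brouwer \cite{LTNB} then derived a table for all classes from the auxiliary chiral Hamiltonian built out of $U$, and Long and Else \cite{LE} proposed a many-body analogue. The groups $\mathsf L_d$ below are those of \cite{LTNB}. To our knowledge it has not been proved that these indices exist under Anderson localization, that they are invariant under deformations, or that they are complete. The same paper names driven systems as a further direction, and asks whether such phases can be reached by adding uncorrelated disorder to a clean topological insulator.

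\subsection{Results}

We write $KO_n$ for the $K$-theory of real C*-algebras, and abbreviate $k_n=KO_n(\R)$ and $c_n=KO_n(\C)$. Thus $k_n=\Z,\Z_2,\Z_2,0,\Z,0,0,0$ for $n=0,\dots,7$ modulo $8$, while $c_n=\Z,0$ for $n$ even, odd.

\begin{thm}\label{thm:main}
Fix $d\geq2$, $N\geq1$, a symmetry class and a scenario. Every localized process has an index $\nu\in KO_{1-d}(\cT)$ with the following properties.
\begin{enumerate}
\item[(1)] $\nu$ is constant along deformations.
\item[(2)] Any two localized processes with the same index are connected by a deformation, which can be chosen norm continuous.
\item[(3)] Every value of $\nu$ occurs.
\end{enumerate}
With the groups of Table~\ref{tab:groups}, the deformation classes are therefore labelled by
\begin{equation}
 (W):\ \mathsf L_d,\qquad (F):\ \mathsf L_d\oplus\mathsf L_d,\qquad (H):\ \mathsf L_d\oplus\mathsf K_d .
\end{equation}
Static Hamiltonians are classified by $\mathsf L_d$ as well.
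\end{thm}

\begin{table}[h]
\centering
\begin{tabular}{l|cc|cc|cc}
class&$\cD$&$\cD_0$&$\mathsf L_d$&$\mathsf K_d$&drives, $d=2$&drives, $d=3$\\\hline
A&$\C$&$\C$&$c_{1-d}$&$c_{-d}$&$\Z$&$\Z$\\
AIII&$\C\oplus\C$&$M_2(\C)$&$c_{1-d}^2$&$c_{1-d}$&$0$&$\Z^3$\\\hline
AI&$\R$&$\C$&$k_{1-d}$&$k_{-d}$&$0$&$0$\\
BDI&$\R\oplus\R$&$M_2(\R)$&$k_{1-d}^2$&$k_{1-d}$&$0$&$0$\\
D&$M_2(\R)$&$M_2(\R)$&$k_{1-d}$&$k_{2-d}$&$\Z$&$0$\\
DIII&$M_2(\C)$&$M_4(\R)$&$c_{1-d}$&$k_{3-d}$&$\Z_2$&$\Z^2$\\
AII&$\Hq$&$M_2(\C)$&$k_{5-d}$&$k_{4-d}$&$\Z_2$&$\Z_2^2$\\
CII&$\Hq\oplus\Hq$&$M_2(\Hq)$&$k_{5-d}^2$&$k_{5-d}$&$0$&$\Z_2^3$\\
C&$\Hq$&$\Hq$&$k_{5-d}$&$k_{6-d}$&$\Z$&$\Z_2$\\
CI&$\C$&$\Hq$&$c_{1-d}$&$k_{7-d}$&$0$&$\Z^2$
\end{tabular}
\caption{The classifying groups. The column $\mathsf K_d$ is Kitaev's table.}\label{tab:groups}
\end{table}

The theorem is proved in Section~\ref{sec:proof}. Without symmetry it says that localized drives are classified by exactly one integer in \emph{every} dimension $d\geq2$. In even dimensions this integer comes from the motion within the period, and in odd dimensions from the eigenbasis of $W$.

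In the gapped one-dimensional theory the two timeframes do not determine the class of $F$ \cite{CGWW}. Here they do, as we show in Section~\ref{sec:timeframes}.

\begin{cor}\label{cor:timeframes}
For a localized half-step operator $F$ both timeframes are localized, and $\nu(F)=(\nu(W),\nu(W'))$. It arises from a drive iff $\nu(W)$ and $\nu(W')$ have the same image in $KO_{1-d}(\cD_0)$.
\end{cor}

For random processes we use the standard form of dynamical localization,
\begin{equation}\label{eq:dyn}
 \Ex\,\sup_{O\in\mathcal O}\norm{O_{xy}}\leq C(1+|x-y|)^{-\alpha},\qquad \alpha>(d+1)^2 .
\end{equation}
We call a random process \textbf{admissible} if it satisfies \eqref{eq:dyn} and, almost surely, (L2) with a fixed $m$ and (L3). Let $S_y$ denote translation by $y$. Suppose that a sublattice $L\Z^d$ acts ergodically on the probability space by $\xi\mapsto y\xi$. A process is \textbf{ergodic} if $W(y\xi)=S_yW(\xi)S_y^*$, and likewise for $F(t)$. An arbitrary random process $W$ \textbf{contains the bulk} $W_1$, an ergodic process, if $S_{y_k}^*W(y_k\xi)S_{y_k}\to W_1(\xi)$ almost surely along some sequence $y_k\in L\Z^d$, and likewise for $F(t)$.

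\begin{thm}\label{thm:random}
An admissible random process is almost surely localized. Moreover:
\begin{enumerate}
\item[(1)] If it is ergodic, its index is almost surely constant.
\item[(2)] This constant does not change along a family of admissible ergodic processes which is almost surely continuous at each parameter value and has common constants $C,\alpha,m$.
\item[(3)] No admissible process contains two admissible bulks with different indices.
\end{enumerate}
\end{thm}

The last result shows that non-trivial phases occur in ordinary Anderson models. It answers the question of \cite{LTNB} on uncorrelated disorder affirmatively. Let $V$ be a diagonal operator with i.i.d.\ entries $V_a$, whose density is bounded and supported in $[-1,1]$. For a Hamiltonian we read \eqref{eq:dyn} with $\mathcal O=\{e^{itH}:t\in\R\}$.

\begin{thm}\label{thm:anderson}
Let $d\geq3$ be odd and $w\in\Z$. There are a periodic Hamiltonian $H_0$ of finite range on $\ell^2(\Z^d;\C^{d+1})$, which is a gapped chiral insulator with winding number $w$, and numbers $0<\lambda_1<\lambda_2<\lambda_3$, such that the class A Hamiltonian $H_\lambda=H_0+\lambda V$ has the following properties.
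\begin{enumerate}
\item[(1)] For $\lambda\in[\lambda_1,\lambda_2]$ and for $\lambda\geq\lambda_3$ the spectrum is almost surely pure point and simple, and \eqref{eq:dyn} holds with exponential decay. The index is $w$ in the first range and $0$ in the second.
\item[(2)] If $w\neq0$, there is $\lambda_c\in[\lambda_2,\lambda_3]$ such that \eqref{eq:dyn} does not hold uniformly on any neighbourhood of $\lambda_c$.
\item[(3)] If $w\neq0$ and $\lambda\in[\lambda_1,\lambda_2]$, then \eqref{eq:dyn} fails for every operator $A+\sum_a\lambda_aV_a|\delta_a\rangle\langle\delta_a|$ on the half-space $x_1\geq0$. Here $A$ is deterministic, bounded and self-adjoint, the $\lambda_a>0$ are bounded, and $A\delta_a=H_0\delta_a$ and $\lambda_a=\lambda$ beyond some distance from the boundary.
\end{enumerate}
\end{thm}

Thus no boundary condition and no amount of surface disorder can localize the surface. Theorems~\ref{thm:random} and~\ref{thm:anderson} are proved in Section~\ref{sec:random}.

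\section{Direction observables}\label{sec:directions}

Let $\cB$ and $\cK$ be the bounded and the compact operators on $\ell^2(\Lambda;\R)$, and let
\begin{equation}
 \cA=\{a\in\cB:\ [\X_j,a]\in\cK\text{ for all }j\}.
\end{equation}
The operators on $\cH$ commuting with all symmetries form $\cB\otimes\cD$. Similarly, $\cB\otimes\cT$ consists of the norm continuous functions $I\to\cB\otimes\cD_0$ with the boundary conditions \eqref{eq:T}. The norm of a $d$-tuple is the largest norm of its entries, and $\Sp=S^{d-1}$.

A \textbf{direction observable} over $\cT$ is a $d$-tuple $\Omega$ of commuting self-adjoint elements of $\cB\otimes\cT$ with
\begin{equation}
 \sum\nolimits_j\Omega_j^2=1,\qquad \Omega_j-\X_j\in\cK\otimes\cT .
\end{equation}
Two direction observables define representations of the real algebra $C(\Sp)$ which agree modulo $\cK\otimes\cT$. Their restrictions to the ideal $C_0(\Sp\setminus\{e_1\})\cong C_0(\R^{d-1})$ form a Cuntz pair. This gives a class in real Kasparov theory \cite{Kasparov,Cuntz,Schroeder},
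\begin{equation}\label{eq:KK}
 [\Omega,\Omega']\in KK\bigl(C_0(\R^{d-1}),\cT\bigr)\cong KO_{1-d}(\cT).
\end{equation}
The isomorphism is Bott periodicity. It holds, naturally, for every separable real C*-algebra in place of $\cT$. The class satisfies $[\Omega,\Omega']+[\Omega',\Omega'']=[\Omega,\Omega'']$, and it does not change if both tuples are conjugated by the same unitary. We put $[\Omega]=[\Omega,\X]$.

\begin{lem}\label{lem:small}
There is $\varepsilon_0>0$, depending on $d$ and $\cT$, such that $\norm{\Omega-\Omega'}<\varepsilon_0$ implies $[\Omega]=[\Omega']$.
\end{lem}
\begin{proof}
Otherwise there are pairs with $\norm{\Omega^{(k)}-\Omega'^{(k)}}\to0$ and $[\Omega^{(k)},\Omega'^{(k)}]\neq0$ for all $k$. Their direct sum is a Cuntz pair with coefficients in the $c_0$-sum $\bigoplus_k\cT$. Its class lies in $KO_{1-d}(\bigoplus_k\cT)=\bigoplus_kKO_{1-d}(\cT)$, so only finitely many components are non-zero. By naturality the $k$-th component is $[\Omega^{(k)},\Omega'^{(k)}]$, a contradiction.
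\end{proof}

In particular, $[\Omega]$ is constant along norm continuous paths. We also need von Neumann's matching argument.

\begin{lem}\label{lem:match}
If two sequences $(\omega_k)$ and $(\omega'_k)$ both accumulate at every point of $\Sp$, there is a bijection $\pi$ with $|\omega_k-\omega'_{\pi(k)}|\to0$.
\end{lem}
\begin{proof}
Alternate between the sequences. In step $n$, match the first unmatched term of one of them with an unmatched term of the other at distance less than $1/n$.
\end{proof}

For a unitary $u\in\cA\otimes\cT$ put $\Phi(u)=[u\X u^*]$. The same formula applies to matrices and to non-unital coefficients, and defines a homomorphism
\begin{equation}\label{eq:Phi}
 \Phi:KO_1(\cA\otimes\cT)\to KO_{1-d}(\cT),
\end{equation}
which is natural in $\cT$. The representation of $C(\Sp)$ by $\X$ is unital, and no non-zero function acts as a compact operator. Hence $\cA$ is the dual algebra of $C(\Sp)$, and we can use the following form of \textbf{Paschke duality} \cite{Paschke,HR,Roe}: \emph{for $\mathbb F=\R,\C,\Hq$, the map \eqref{eq:Phi} is an isomorphism when the coefficient algebra is $\mathbb F$ or its suspension $S\mathbb F=C_0(\R)\otimes\mathbb F$.} These are the identifications of $KO_1$ and $KO_2$ of the dual algebra with the reduced $K$-homology of $\Sp$.

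For $\mathbb F=\C$ and odd $d$, pairing with the Bott projection identifies $\Phi(u)$ with the Fredholm index of the compression of $u$ by $\frac12(1+\sum_j\X_j\otimes\Gamma_j)$, where the $\Gamma_j$ are irreducible Clifford matrices. If $u$ is translation invariant with smooth symbol, this index is the $d$-dimensional winding number of the symbol \cite{PSB}. We fix signs accordingly.

\begin{prop}\label{prop:Phi}
For the algebras $\cT$ of Section~\ref{sec:scenarios}, and for $\cT=\cD_0$, the map $\Phi$ is a bijection from the norm homotopy classes of unitaries in $\cA\otimes\cT$ onto $KO_{1-d}(\cT)$.
\end{prop}
\begin{proof}
We first show that \eqref{eq:Phi} is an isomorphism. By Paschke duality this holds for finite dimensional algebras and their suspensions. In scenario ($H$), evaluation at $0$ is a surjection $\cT\to\cD$ which is split by the constant functions. Its kernel $\cT_0$ is $S\cD$ in the non-reflecting classes, and the mapping cone of $\cD\subset\cD_0$ otherwise. In the second case both sides of \eqref{eq:Phi} turn
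\begin{equation}
 S\cD\to S\cD_0\to\cT_0\to\cD\to\cD_0
\end{equation}
into an exact sequence, and the five lemma applies.

It remains to show that $KO_1(\mathfrak A)$, for $\mathfrak A=\cA\otimes\cT$, is the group of components of the unitary group of $\mathfrak A$ itself. We use Kuiper's argument \cite{Kuiper}; compare \cite{CS}. Call $J\subset\Lambda$ \emph{large} if its directions accumulate everywhere on $\Sp$. For large $J$, Lemma~\ref{lem:match} provides an isometry $s_J\in\cA$ whose range projection is the projection $p_J$ onto $J$. A large set splits into any finite number $n$ of large sets. For $\Lambda$, the corresponding isometries give an isomorphism $M_n(\mathfrak A)\cong\mathfrak A$ which induces the identity on $KO_1$. So every class contains a unitary of $\mathfrak A$.

Now let $u\in\mathfrak A$ be a unitary with trivial class. Its matrix elements tend to zero along each row and each column. Choosing points alternately, with directions approximating a dense sequence in $\Sp$, we find disjoint large sets $J,J'$ with $\norm{p_{J'}up_J}<1$. The polar parts of $\cos t\,us_J+\sin t\,s_{J'}$ connect the isometry $us_J$ to $s_{J'}$, and $\cos t\,s_{J'}+\sin t\,s_J$ connects $s_{J'}$ to $s_J$.

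Such a path of isometries is implemented by a path of unitaries starting at $1$. Indeed, for nearby isometries $x,x'$ the polar part of $x'x^*+(1-x'x'^*)(1-xx^*)$ is close to $1$ and maps $x$ to $x'$. Hence $u$ is homotopic to a unitary which fixes $s_J$. That unitary has the form $s_{J^c}vs_{J^c}^*+p_J$, where $v\in\mathfrak A$ is unitary with trivial class. For some $n$, the unitary $v\oplus1_n$ is homotopic to $1$ in $M_{n+1}(\mathfrak A)$. Split $J$ into $n$ large sets. The resulting isomorphism $M_{n+1}(\mathfrak A)\cong\mathfrak A$ maps $v\oplus1_n$ to $s_{J^c}vs_{J^c}^*+p_J$, which is therefore homotopic to $1$.
\end{proof}

\section{The index of a localized process}\label{sec:index}

\subsection{Conserved directions}

Let $W$ be a localized walk. Its \textbf{blocks} are the spaces $\cE=\ker(W-\lambda)+\ker(W-\bar\lambda)$, where $\lambda$ is an eigenvalue. They are invariant under the symmetries and have dimension at most $2m$. An operator or tuple is \textbf{conserved} if it commutes with $W$ and with the symmetries. The conserved operators form a product $\prod_\cE\cC_\cE$ of real C*-algebras of dimension at most $8m^2$. There are only finitely many such algebras up to isomorphism.

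For a tuple $Y$ of self-adjoint contractions we call $[Y_i,Y_j]$ and $\sum_jY_j^2-1$ the \emph{defect operators}, and their largest norm $\df Y$. Let $\mathcal Z_\cE$ be the set of such tuples in $\cC_\cE$ with zero defect. By compactness there is an increasing function $\beta_m$, with $\beta_m(\varepsilon)\to0$ as $\varepsilon\to0$, such that every tuple $Y$ of self-adjoint contractions in $\cC_\cE$ lies within $\beta_m(\df Y)$ of $\mathcal Z_\cE$.

\begin{lem}\label{lem:round}
Let $Y$ be a conserved tuple of self-adjoint contractions with $Y-\X$ compact. Then there is a conserved direction observable $\Omega$ over $\cD$ with $\norm{\Omega-Y}\leq\beta_m(\df Y)$.
\end{lem}
\begin{proof}
On each block take a point of $\mathcal Z_\cE$ nearest to $Y|_\cE$. The defect operators are compact and block diagonal, so $\df(Y|_\cE)\to0$ along the blocks. Hence $\Omega-Y$ is compact.
\end{proof}

\begin{prop}\label{prop:conserved}
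A localized walk has conserved direction observables, and any two of them are connected by a norm continuous path of such.
\end{prop}
\begin{proof}
With $P_\lambda$ the eigenprojections of $W$, the time average
\begin{equation}\label{eq:average}
 Y=\operatorname*{s-lim}_{n\to\infty}\frac1n\sum_{k=0}^{n-1}W^{-k}\X W^k=\sum_\lambda P_\lambda\X P_\lambda
\end{equation}
is conserved. Since $W^{-k}\X W^k-\X=W^{-k}[\X,W^k]$, condition (L1) gives
\begin{equation}\label{eq:tail}
 \norm{(Y-\X)Q_R}\leq\delta(R).
\end{equation}
So $Y-\X$ is compact, and Lemma~\ref{lem:round} applies.

Every element of $\mathcal Z_\cE$ has the form $\sum_i\omega_iP_i$, with $\omega_i\in\Sp$ and orthogonal projections $P_i\in\cC_\cE$. As $d\geq2$, all $\omega_i$ can be moved to $e_1$, so $\mathcal Z_\cE$ is connected. It is a compact real algebraic set, hence triangulable. Therefore nearby points are joined by paths of small diameter, uniformly over the finitely many types of $\cC_\cE$. If $\Omega,\Omega'$ are conserved direction observables, then $\norm{(\Omega-\Omega')|_\cE}\to0$. We join them on each block by paths whose diameters tend to zero. The direct sum of these paths is norm continuous and stays within a compact perturbation of $\X$.
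\end{proof}

The averaging step is in the spirit of the Johnson--Parrott theorem \cite{JP}. Now consider a localized process, and let $\Omega$ be conserved for its walk. Then $t\mapsto F(t)\Omega F(t)^*$ is a direction observable over $\cT$. Indeed, it differs from $\X$ by compact operators by (L1). If $\max I=1$, the boundary condition is $W\Omega W^*=\Omega$. If $\max I=\frac12$, we use $F^\sigma=FW^*$ to get $(F\Omega F^*)^\sigma=FW^*\Omega WF^*=F\Omega F^*$. We define the \textbf{index} as
\begin{equation}\label{eq:index}
 \nu=\bigl[F(\cdot)\,\Omega\,F(\cdot)^*\bigr]\in KO_{1-d}(\cT).
\end{equation}
By Proposition~\ref{prop:conserved} and Lemma~\ref{lem:small} it does not depend on $\Omega$.

\subsection{Standard form}

Let $u\in\cA\otimes\cT$ be unitary, let $\theta:\Lambda\to\R$ be bounded, and put $\Theta=\theta\otimes h$. Then
\begin{equation}\label{eq:standard}
 W=u(0)\,e^{i\Theta}\,u(0)^*,\qquad F(t)=u(t)\,e^{it\Theta}\,u(0)^*
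\end{equation}
is a process. This follows from \eqref{eq:T}, since $e^{it\Theta}$ commutes with $\eta$ and $(e^{it\Theta})^\sigma=e^{-it\Theta}$.

\begin{prop}\label{prop:standard}
Every localized process has the form \eqref{eq:standard}. Conversely, a family of processes \eqref{eq:standard} is uniformly localized if $u$ ranges over a norm compact set and the multiplicities of $e^{i\Theta}$ are uniformly bounded. The index is $\nu=\Phi(u)$.
\end{prop}
\begin{proof}
Choose a conserved direction observable $\Omega$. After a finite rank change we may assume that $\Omega=e_1$ on $\ker(W\mp1)$. On a block with eigenvalues $e^{\pm i\theta}$, $0<\theta<\pi$, the operator $(W-\cos\theta)/(i\sin\theta)$ is a self-adjoint unitary which obeys \eqref{eq:h} and commutes with $\Omega$. So each joint eigenspace of $\Omega$ in the block is a sum of minimal cells. By (L3) the same holds for $\ker(W\mp1)$.

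Thus $\cH$ is an orthogonal sum of minimal cells, on the $k$-th of which $W=e^{i\theta_kh}$ and $\Omega=\omega_k\in\Sp$. The $\omega_k$ accumulate everywhere, because $f(\Omega)-f(\X)$ is compact and $f(\X)$ is not, for $0\neq f\in C(\Sp)$. We match these cells with the points of $\Lambda$ by Lemma~\ref{lem:match}. This defines a unitary $U\in\cB\otimes\cD$ with $W=Ue^{i\Theta}U^*$ and $U^*\Omega U-\X$ compact. Hence $U\in\cA\otimes\cD$.

Put $u(t)=F(t)Ue^{-it\Theta}$, so that \eqref{eq:standard} holds. If $\max I=1$, then $u(1)=WUe^{-i\Theta}=U$. If $\max I=\frac12$, then
\begin{equation}
 u(\tfrac12)^\sigma=FW^*Ue^{i\Theta/2}=FUe^{-i\Theta/2}=u(\tfrac12).
\end{equation}
So $u\in\cA\otimes\cT$.

Conversely, for \eqref{eq:standard} every $O\in\mathcal O$ is a product $aCb$. Here $a,b$ are values of $u$ or $u^*$, and the unitary $C$ acts on each site separately. Hence
\begin{equation}
 \norm{[\X_j,aCb]Q_R}\leq\norm{[\X_j,a]Q_r}+2\norm{(1-Q_r)bQ_R}+\norm{[\X_j,b]Q_R}.
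\end{equation}
Choosing first $r$ and then $R$ makes this small, uniformly for $u$ in a compact set. Conditions (L2) and (L3) are evident. Finally, $\Omega=u(0)\X u(0)^*$ is conserved and $F(t)\Omega F(t)^*=u(t)\X u(t)^*$, so $\nu=\Phi(u)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Invariance}

Part (1) of the theorem follows from the next statement.

\begin{prop}\label{prop:continuity}
Let a uniformly localized sequence of processes $(W_k,F_k)$ converge to a localized process $(W,F)$. Then their indices agree with that of the limit for all large $k$.
\end{prop}
\begin{proof}
It suffices to find one subsequence along which the indices agree with that of the limit, since the argument can be applied to any subsequence. Let $\delta$ and $m$ be common to the sequence and its limit. Fix $\varepsilon>0$ with $2\beta_m(\varepsilon)<\varepsilon_0$.

Let $Y^{(k)}$ be the time average \eqref{eq:average} for $W_k$. The operators $Y^{(k)}_j-\X_j$ are self-adjoint, uniformly bounded and obey \eqref{eq:tail}, so they form a precompact set. Passing to a subsequence, $Y^{(k)}\to Y$ in norm, with $Y-\X$ compact. Since $W_k\to W$ strongly, $Y$ is conserved for $W$. It need not be the time average for $W$, and we do not need this.

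Let $C^*(Y)$ be the unital real C*-algebra generated by $Y$, and let $\mathcal J$ be its ideal of compact operators. Like every C*-algebra of compact operators, $\mathcal J$ is a $c_0$-sum of simple algebras. Each summand acts faithfully on some block of $W$ and is therefore finite dimensional. The units of the summands are finite rank projections which are central in $C^*(Y)$, and their finite sums form an approximate unit of $\mathcal J$. The defect operators of $Y$ belong to $\mathcal J$. So there is a central projection $P\in C^*(Y)$ of finite rank such that
\begin{equation}
 Z=(1-P)Y+Pe_1\qquad\text{satisfies}\qquad\df Z<\varepsilon .
\end{equation}

The projection $P$ is a norm limit of self-adjoint real polynomials in $Y$. Evaluating these at $Y^{(k)}$ and taking spectral projections, we obtain projections $P_k\in C^*(Y^{(k)})$ with $P_k\to P$ in norm. They are conserved for $W_k$, and have finite rank for large $k$. Hence
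\begin{equation}
 Z^{(k)}=(1-P_k)Y^{(k)}(1-P_k)+P_ke_1
\end{equation}
is conserved for $W_k$, differs from $\X$ by compact operators, and converges to $Z$ in norm. In particular $\df Z^{(k)}<\varepsilon$ for large $k$. Lemma~\ref{lem:round} now gives direction observables $\Omega^{(k)}$ and $\Omega$, conserved for $W_k$ and $W$ respectively, with
\begin{equation}\label{eq:close}
 \limsup_k\norm{\Omega^{(k)}-\Omega}\leq2\beta_m(\varepsilon)<\varepsilon_0 .
\end{equation}

Finally, $F_k(t)\Omega F_k(t)^*\to F(t)\Omega F(t)^*$ in norm, uniformly in $t$. For the compact part $\Omega-\X$ this follows from strong convergence. For $\X$ it follows because the self-adjoint operators $F_k(t)\X_jF_k(t)^*-\X_j$ converge strongly and obey the common tail bound $\delta(R)$. Together with \eqref{eq:close} and Lemma~\ref{lem:small}, this shows that the classes \eqref{eq:index} agree for large $k$.
\end{proof}

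\subsection{Completeness and realization}

Write two localized processes of equal index in standard form, with data $(u,\theta)$ and $(u',\theta')$. By Propositions~\ref{prop:standard} and~\ref{prop:Phi} there is a norm continuous path of unitaries in $\cA\otimes\cT$ from $u$ to $u'$. It gives a deformation from $(u,\theta')$ to $(u',\theta')$. It remains to move $\theta$ to $\theta'$ with bounded multiplicities.

Enumerate $\Lambda$. We choose distinct numbers $\theta''_a\in(0,1)$, one after the other, so that no three of the curves
\begin{equation}
 s\mapsto\cos\bigl((1-s)\theta_a+s\theta''_a\bigr)
\end{equation}
meet at a point with $0<s\leq1$, and likewise with $\theta'$ in place of $\theta$. This is possible. The curves already chosen are analytic and differ at $s=1$, so they have finitely many crossings, and each crossing excludes finitely many values of the next $\theta''_a$. Along the linear paths from $\theta$ and from $\theta'$ to $\theta''$, the multiplicities are then at most $2\dim\cM$ for $s>0$. By Proposition~\ref{prop:standard} these paths are norm continuous deformations. This proves (2).

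For (3), take $u$ with the prescribed value of $\Phi(u)$, and any injective $\theta:\Lambda\to(0,1)$.

For $W=e^{iH/c}$ we can take $|\theta|\leq1$ throughout, with $H=c\,u\Theta u^*$. So the deformations above are deformations of Hamiltonians. The same formula shows that localization and the index of $H$ do not depend on $c$.

\subsection{The groups}

We have $\mathsf L_d=KO_{1-d}(\cD)$, which is read off from $\cD$ using $KO_n(\Hq)=k_{n+4}$. This settles ($W$) and ($F$). In ($H$), the split extension in the proof of Proposition~\ref{prop:Phi} gives
\begin{equation}
 KO_{1-d}(\cT)=\mathsf L_d\oplus\mathsf K_d,\qquad\mathsf K_d=KO_{1-d}(\cT_0).
\end{equation}
In the classes A, D and C this is $\mathsf K_d=KO_{2-d}(\cD)$. In the reflecting classes, the stable unitary group of $\cT_0$ consists of the paths in $U_\infty(\cD_0)$ from $1$ to $U_\infty(\cD)$. Hence $KO_n(\cT_0)=\pi_n\bigl(U_\infty(\cD_0)/U_\infty(\cD)\bigr)$ for $n\geq1$. These quotients and their homotopy groups \cite{Bott} are
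\begin{equation*}
\begin{array}{c|ccccccc}
\text{class}&\text{AIII}&\text{AI}&\text{BDI}&\text{DIII}&\text{AII}&\text{CII}&\text{CI}\\\hline
\text{quotient}&BU&U/O&BO&O/U&U/Sp&BSp&Sp/U\\
\pi_n&c_n&k_{n-1}&k_n&k_{n+2}&k_{n+3}&k_{n+4}&k_{n+6}
\end{array}
\end{equation*}
Taking $n\equiv1-d$ modulo $8$ gives Table~\ref{tab:groups}. This completes the proof of Theorem~\ref{thm:main}.\qed

\medskip
The component in $\mathsf L_d$ is the index of $W$. The component in $\mathsf K_d$ is the class of $u(t)u(0)^*=F(t)e^{-itH_{\rm eff}}$, where $H_{\rm eff}=u(0)\Theta u(0)^*$. This is the relative evolution of \cite{RLBL,RH}. Its class is independent of the choice of the logarithm $H_{\rm eff}$, because the definition \eqref{eq:index} involves no logarithm.

\section{Connection to timeframes}\label{sec:timeframes}

\begin{proof}[Proof of Corollary~\ref{cor:timeframes}]
In standard form, $W'=FWF^*=u(\frac12)e^{i\Theta}u(\frac12)^*$. So $W'$ is localized, and
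\begin{equation}
 \nu(F)=\bigl(\Phi(u(0)),\Phi(u(\tfrac12))\bigr)=\bigl(\nu(W),\nu(W')\bigr).
\end{equation}
A drive leading to $F$ is the same as a path of unitaries in $\cA\otimes\cD_0$ from $1$ to $F$; condition (L1) for such a path follows from compactness. Scaling $\Theta$ to zero connects $F$ to $u(\frac12)u(0)^*$. The claim now follows from Proposition~\ref{prop:Phi} for $\cD_0$.
\end{proof}

\begin{example}
Consider class AIII in odd dimension $d\geq3$. In the eigenbasis of $\gamma$ write $h=\sigma_1$, $u(0)=U_+\oplus U_-$ and $u(\frac12)=U'_+\oplus U'_-$. Then
\begin{equation}
 F=\begin{pmatrix}U'_+\cos\frac\theta2\,U_+^*&iU'_+\sin\frac\theta2\,U_-^*\\[2pt] iU'_-\sin\frac\theta2\,U_+^*&U'_-\cos\frac\theta2\,U_-^*\end{pmatrix}.
\end{equation}
The complete invariants are the four integers $\nu_\pm=\Phi(U_\pm)$ and $\nu'_\pm=\Phi(U'_\pm)$. A drive exists iff $\nu_++\nu_-=\nu'_++\nu'_-$. If $W$ also has gaps at $\pm1$, the four chiral blocks of $F$ are invertible, and their strong indices are the four differences $\nu'_\pm-\nu_\pm$ and $\nu'_\pm-\nu_\mp$. These are the analogues of the directed Fredholm indices of \cite{CGWW}, and only three of them are independent. A common shift of all four integers does not affect them, but it changes the localized phase.
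\end{example}

\section{Random systems}\label{sec:random}

\subsection{Proof of Theorem~\ref{thm:random}}

Let $\Gamma(x,y)=\sup_{O\in\mathcal O}\norm{O_{xy}}$. This kernel is symmetric and bounded by $1$. Put $p=d+1$, $\kappa=1/(2p)$ and
\begin{equation}
 Z_x=\sum_y|x-y|\,\Gamma(x,y),\qquad M=\sup_x\,(1+|x|)^{\kappa-1}Z_x .
\end{equation}
Since $\Gamma^p\leq\Gamma$ and $\alpha/p>d+1$, Minkowski's inequality and \eqref{eq:dyn} bound $\Ex Z_x^p$ uniformly in $x$. Since $(1-\kappa)p=d+\frac12$, we obtain
\begin{equation}\label{eq:M}
 \Ex M^p\leq\sum_x(1+|x|)^{-d-1/2}\,\Ex Z_x^p\leq C',
\end{equation}
where $C'$ depends only on $C,\alpha,d$. Now $|\hat x-\hat y|\leq4|x-y|/(1+|x|)$ for all $x,y$. So the kernel of $[\X_j,O]Q_R$ has row sums at most $4M$ and column sums at most $4M(1+R)^{-\kappa}$. By Schur's test, (L1) holds with $\delta(R)=4M(1+R)^{-\kappa/2}$. Thus the process is almost surely localized, and its realizations with $M\leq c$ form a uniformly localized family. By Proposition~\ref{prop:continuity} the index is locally constant on this family, and hence measurable.

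The index is translation invariant. Indeed, $S_y\X S_y^*$ and $\X$ are multiplications by unit vector fields whose difference vanishes at infinity. Moving along shortest arcs connects them, so
\begin{equation}
 [S_y\Omega S_y^*]=[S_y\Omega S_y^*,S_y\X S_y^*]+[S_y\X S_y^*]=[\Omega]
\end{equation}
for every direction observable. Ergodicity now gives (1).

Next, let admissible processes with common constants and indices $\nu_k$ converge almost surely to an admissible process with index $\nu$. We claim that
\begin{equation}\label{eq:prob}
 \Pb(\nu_k\neq\nu)\to0 .
\end{equation}
Otherwise \eqref{eq:M} provides a $c$ such that the events $\{\nu_k\neq\nu,\ M_k\leq c\}$ have probabilities bounded away from zero along a subsequence. With positive probability, infinitely many of them occur. This contradicts Proposition~\ref{prop:continuity}.

Part (2) follows at once from \eqref{eq:prob}. For (3), suppose that an admissible process $W$ contains an admissible bulk $W_1$. The processes $S_{y_k}^*W(y_k\xi)S_{y_k}$ are admissible with the same constants, and their indices have the same law as $\nu(W)$. By \eqref{eq:prob}, $\nu(W)=\nu(W_1)$ almost surely. So all such bulks have the same index.\qed

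\subsection{Localization of weakly disordered flat bands}

From now on we work in class A, on $\ell^2(\Lambda;\C)$. We write $G(z)=(H-z)^{-1}$, and $|a-b|$ for the distance between the sites of $a,b\in\Lambda$. The first lemma collects known results. We recall part of the proof because we need the dependence of the constants.

\begin{lem}\label{lem:fm}
Let $H=A+V$, with $A$ self-adjoint and deterministic, and $\norm H\leq c$. Let $V$ be diagonal, with independent entries whose densities are bounded by $\rho$. Suppose that, for some $q\in(0,1)$,
\begin{equation}\label{eq:fm}
 \Ex|G_{ab}(z)|^q\leq Ce^{-\mu|a-b|}\qquad\text{for }\operatorname{Im}z>0 .
\end{equation}
Then the spectrum is almost surely pure point and simple, and $\Ex\sup_t|(e^{itH})_{ab}|\leq C'e^{-\mu'|a-b|}$. The constants $C',\mu'>0$ depend only on $C,\mu,q,\rho,c$.
\end{lem}
\begin{proof}
The spectrum is pure point by the Simon--Wolff criterion \cite{SW}. Simplicity follows from the theorem of Jak\v si\'c and Last \cite{JL}: a bounded self-adjoint operator plus a diagonal operator with independent, absolutely continuous entries has almost surely simple singular spectrum.

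The last bound is Aizenman's \cite{Aizenman}. Let $\sigma_a$ be the spectral measure of $\delta_a$, and let $\varphi(E)$ be the lower limit of $|G_{ba}(z)/G_{aa}(z)|$ as $z\to E$ vertically. This function does not depend on $V_a$. We have $\sum_E|(P_E)_{ba}|=\int\varphi\,d\sigma_a$ and $\int\varphi^2d\sigma_a\leq1$. By H\"older's inequality,
\begin{equation}
 \sup_t|(e^{itH})_{ba}|\leq\Bigl(\int\varphi^{q/2}d\sigma_a\Bigr)^{2/(4-q)} .
\end{equation}
Spectral averaging over $V_a$ gives $\Ex\int\varphi^{q/2}d\sigma_a\leq\rho\,\Ex\int_{-c}^c\varphi^{q/2}dE$. By Fatou's lemma and the Cauchy--Schwarz inequality, this is at most
\begin{equation}
 \rho\,\liminf_{\operatorname{Im}z\downarrow0}\Bigl(\int_{-c}^c\Ex|G_{ba}|^qdE\Bigr)^{1/2}\Bigl(\Ex\int_{-c}^c|G_{aa}|^{-q}dE\Bigr)^{1/2}.
\end{equation}
The function $-1/G_{aa}(z)$ is $z-H_{aa}$ plus the Borel transform of a measure of mass at most $c^2$. By the weak $L^1$ bound for Borel transforms, the last factor is bounded in terms of $c$ and $q$. Jensen's inequality completes the proof.
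\end{proof}

Let $\norm T_\mu$ be the supremum of the row and column sums of $|T_{ab}|e^{\mu|a-b|}$. This norm is submultiplicative and dominates the operator norm. The next lemma adapts the fractional moment method \cite{AM} to a potential which is not diagonal in the eigenbasis of the unperturbed operator.

\begin{lem}\label{lem:flat}
Given $\mu,\rho>0$ and $\kappa\geq1$, there are $L$ and $\lambda_0>0$ with the following property. Let $\Delta$ be a bounded diagonal operator with integer entries, such that distinct points with equal entries have distance at least $L$. Let $O$ be unitary and $K$ self-adjoint, with $\norm O_\mu,\norm K_\mu\leq\kappa$. Let $V$ be diagonal, with independent entries whose densities are bounded by $\rho$ and supported in $[-1,1]$. Then, for $0<\lambda\leq\lambda_0$,
\begin{equation}
 H=\Delta+\lambda T,\qquad T=K+OVO^*,
\end{equation}
satisfies the conclusions of Lemma~\ref{lem:fm}, with constants independent of $O$, $K$ and the densities.
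\end{lem}
\begin{proof}
We have $\norm T_\mu\leq\kappa'=\kappa+\kappa^2$. Put $\lambda_0=1/(24\kappa^2\kappa')$ and $q=1/5$.

\emph{Reduction to one band.} Given $z$, let $\ell$ be an integer nearest to $\operatorname{Re}z$. Let $P$ be the projection onto $J=\{a:\Delta_a=\ell\}$, which may be empty. Let $\tilde G$ be the inverse of the compression of $H-z$ to the complement of $J$, extended by zero. There $|\Delta_a-z|\geq\frac12$, so a Neumann series gives $\norm{\tilde G}_\mu\leq4$. The Schur complement formula reads
\begin{align}
 PGP&=(\ell-z+\lambda\Sigma)^{-1},\qquad\Sigma=P(T-\lambda T\tilde GT)P,\qquad\norm\Sigma_\mu\leq2\kappa',\label{eq:schur}\\
 G&=\tilde G+(1-\lambda\tilde GT)\,PGP\,(1-\lambda T\tilde G).\label{eq:full}
\end{align}
For $a,b\in J$ and $\zeta=\ell-z+\lambda\Sigma_{aa}$, equation \eqref{eq:schur} implies
\begin{equation}\label{eq:row}
 |\zeta G_{ab}|^q\leq\delta_{ab}+(2\kappa'\lambda)^q\sum_{a'\in J\setminus\{a\}}e^{-q\mu|a-a'|}\,|G_{a'b}|^q .
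\end{equation}

\emph{Decoupling.} Since $\sum_c|O_{ac}|^2=1$ and $\sum_c|O_{ac}|\leq\kappa$, there is a $c$ with $|O_{ac}|\geq1/\kappa$. Fix all random variables except $v=V_c$, and put $\phi=O\delta_c$. Then
\begin{equation}
 \partial_v\Sigma=P(1-\lambda T\tilde G)|\phi\rangle\langle\phi|(1-\lambda\tilde GT)P ,
\end{equation}
and hence $\operatorname{Re}\partial_v\Sigma_{aa}\geq\kappa^{-2}-12\lambda\kappa'\geq1/(2\kappa^2)$ on $[-1,1]$. Therefore, for every $\varepsilon>0$,
\begin{equation}\label{eq:bad}
 \Pb_v\bigl(|\zeta|\leq\lambda\varepsilon\bigr)\leq4\kappa^2\rho\,\varepsilon .
\end{equation}

By the rank one formula, $f(v)=G_{ab}$ is a fractional linear function of $v$. All such functions satisfy
\begin{equation}\label{eq:reverse}
 \Ex_v|f|^{2q}\leq C_1\bigl(\Ex_v|f|^q\bigr)^2,
\end{equation}
with $C_1$ depending only on $\rho$. To see this, note that $4q<1$ implies $\Ex_v|v-z_0|^{\pm4q}\leq C(1+|z_0|)^{\pm4q}$ for all $z_0\in\C$. By Jensen's inequality, $\exp\Ex_v\log|v-z_0|$ is then comparable to $1+|z_0|$. The Cauchy--Schwarz inequality, applied to the numerator and the denominator of $f$, now gives $\Ex_v|f|^{2q}\leq C_1\exp(2q\,\Ex_v\log|f|)$. One more use of Jensen's inequality gives \eqref{eq:reverse}.

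Fix $\varepsilon$ with $4\kappa^2\rho\,\varepsilon\,C_1\leq\frac14$. By \eqref{eq:bad}, \eqref{eq:reverse} and the Cauchy--Schwarz inequality, the event $|\zeta|\leq\lambda\varepsilon$ contributes at most half of $\Ex_v|f|^q$. Hence
\begin{equation}
 \Ex_v|\zeta f|^q\geq\tfrac12(\lambda\varepsilon)^q\,\Ex_v|f|^q .
\end{equation}

\emph{Iteration.} For $g_{ab}=\Ex|G_{ab}|^q$, inequality \eqref{eq:row} now gives
\begin{equation}
 g_{ab}\leq2(\lambda\varepsilon)^{-q}\delta_{ab}+2(2\kappa'/\varepsilon)^q\sum_{a'\in J\setminus\{a\}}e^{-q\mu|a-a'|}\,g_{a'b}.
\end{equation}
Choose $L$ so large that $2(2\kappa'/\varepsilon)^qN\sum_{|x|\geq L}e^{-q\mu|x|/2}\leq\frac12$. Since $g$ is bounded by $(\operatorname{Im}z)^{-q}$, iteration yields
\begin{equation}
 g_{ab}\leq4(\lambda\varepsilon)^{-q}e^{-q\mu|a-b|/2},\qquad a,b\in J .
\end{equation}
By \eqref{eq:full} and the subadditivity of $|\cdot|^q$, a bound of the form \eqref{eq:fm} follows for $G$, and then for $O^*GO$. We apply Lemma~\ref{lem:fm} to $O^*HO$, in which the potential is diagonal, and conjugate back with $O$.
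\end{proof}

\subsection{Example: a non-trivial phase of the Anderson model}

\begin{proof}[Proof of Theorem~\ref{thm:anderson}]
Let $N_0=(d+1)/2$. The group $\pi_d(U(N_0))=\Z$ is detected by the winding number. So there is a map from the $d$-torus to $U(N_0)$ with winding number $w$, and we may take it real analytic. Let $U_0$ be the translation invariant unitary with this symbol, and put
\begin{equation}
 U=\frac1{\sqrt2}\begin{pmatrix}1&1\\U_0&-U_0\end{pmatrix}.
\end{equation}
Then $\Phi(U)=w$, and $\norm U_\mu<\infty$ for some $\mu>0$. Take $L$ and $\lambda_0$ from Lemma~\ref{lem:flat}, for $\kappa=1+\norm U_\mu^2$ and for $\rho$ equal to twice the bound on the density of $V_a$. Let $\Delta_0$ be diagonal and $L\Z^d$-periodic, with distinct positive integer entries on a period cell. With $\Delta=\Delta_0\oplus(-\Delta_0)$,
\begin{equation}
 U\Delta U^*=\begin{pmatrix}0&\Delta_0U_0^*\\U_0\Delta_0&0\end{pmatrix}
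\end{equation}
is a gapped chiral insulator with winding number $w$. Put $\lambda_2=\lambda_0$ and fix any $\lambda_1\in(0,\lambda_0)$. Let $H_0$ be the truncation of $U\Delta U^*$ to a finite range, so large that $B=U^*H_0U-\Delta$ has $\norm B_\mu\leq\lambda_1$. Then $H_0$ is periodic, chiral and gapped, with the same winding number.

(1) Let $\lambda\in[\lambda_1,\lambda_2]$, and let $V'$ be an independent copy of $V$. Consider the ergodic family $H^{(s)}$, $0\leq s\leq1$, defined by
\begin{equation}
 U^*H^{(s)}U=\Delta+\lambda\bigl((1-s)(B/\lambda+U^*VU)+sV'\bigr).
\end{equation}
It starts at $H^{(0)}=H_\lambda$. For $s\leq\frac12$ we condition on $V'$ and apply Lemma~\ref{lem:flat} with $O=U^*$ and the potential $(1-s)V$. For $s\geq\frac12$ we condition on $V$ and apply it with $O=1$ and the potential $sV'$. In both cases the remaining terms satisfy $\norm K_\mu\leq\kappa$. Hence the family is admissible with common constants, simple spectrum and exponential decay. The endpoint $H^{(1)}=U(\Delta+\lambda V')U^*$ is in standard form, with index $\Phi(U)=w$. By Theorem~\ref{thm:random}(2), $H_\lambda$ has index $w$.

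By the large disorder theorem of Aizenman and Molchanov \cite{AM}, there is $\lambda_3>\lambda_2$ such that, for each $\lambda\geq\lambda_3$, the operators $sH_0+\lambda V$ satisfy \eqref{eq:fm} uniformly in $s\in[0,1]$. By Lemma~\ref{lem:fm} and Theorem~\ref{thm:random}(2), $H_\lambda$ has the same index as $\lambda V$. This index is zero, because $\X$ itself is conserved for $\lambda V$.

For the remaining parts, note that \eqref{eq:dyn} implies pure point spectrum by the RAGE theorem. For the operators at hand the spectrum is then simple by \cite{JL}. So for them \eqref{eq:dyn} alone implies admissibility, with $m=1$.

(2) If \eqref{eq:dyn} held uniformly near every point of $[\lambda_2,\lambda_3]$, the index would be constant on this interval by Theorem~\ref{thm:random}(2). This contradicts (1).

(3) Suppose that a half-space operator as in the statement satisfies \eqref{eq:dyn}. Extend it by the diagonal operator $V$ on $x_1<0$. The extension is admissible. It contains the bulk $H_\lambda$ of index $w$ and the bulk $V$ of index $0$. This contradicts Theorem~\ref{thm:random}(3).
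\end{proof}

Deducing delocalization from a change of index is familiar from the quantum Hall effect \cite{GKS}. The index used here does not refer to a Fermi energy, and accordingly the argument does not say at which energy localization fails.

\section{Outlook}

We have classified completely localized walks, half-step operators and drives in dimensions $d\geq2$. Several questions remain.

The deformations constructed in Section~\ref{sec:proof} are local in the sense of (L1), but need not be exponentially local or covariant. Invariance holds a fortiori for narrower classes of deformations, while completeness may fail for them. For ergodic deformations one expects additional weak indices. It would be interesting to decide whether these, together with $\nu$, are complete.

Dimension one is exceptional, because the sphere of directions is disconnected and Proposition~\ref{prop:conserved} fails. There the defect modes excluded by (L3) are tied to the asymptotic indices, as in \cite{Long,CGWW}.

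Theorem~\ref{thm:anderson} does not determine the spectral type between its two localized regimes, or at the surface. Finally, our invariance proof follows a time-averaged observable and does not require continuously varying eigenvectors. This may be useful for the many-body classification proposed in \cite{LE}.

\begin{thebibliography}{99}\small
\bibitem{Kitaev} A. Kitaev, Periodic table for topological insulators and superconductors, AIP Conf. Proc. 1134 (2009) 22.
\bibitem{RLBL} M. S. Rudner, N. H. Lindner, E. Berg, M. Levin, Anomalous edge states and the bulk-edge correspondence for periodically driven two-dimensional systems, Phys. Rev. X 3 (2013) 031005.
\bibitem{RH} R. Roy, F. Harper, Periodic table for Floquet topological insulators, Phys. Rev. B 96 (2017) 155118.
\bibitem{Long} C. Cedzich, T. Geib, F. A. Gr\"unbaum, C. Stahl, L. Vel\'azquez, A. H. Werner, R. F. Werner, The topological classification of one-dimensional symmetric quantum walks, Ann. Henri Poincar\'e 19 (2018) 325.
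\bibitem{Titum} P. Titum, E. Berg, M. S. Rudner, G. Refael, N. H. Lindner, Anomalous Floquet--Anderson insulator as a nonadiabatic quantized charge pump, Phys. Rev. X 6 (2016) 021013.
\bibitem{LNT} B. Lapierre, T. Neupert, L. Trifunovic, Topologically localized insulators, Phys. Rev. Lett. 129 (2022) 256401.
\bibitem{CGWW} C. Cedzich, T. Geib, A. H. Werner, R. F. Werner, Chiral Floquet systems and quantum walks at half period, Ann. Henri Poincar\'e 22 (2021) 375.
\bibitem{LTNB} B. Lapierre, L. Trifunovic, T. Neupert, P. W. Brouwer, Topology of ultra-localized insulators and superconductors, arXiv:2407.07957.
\bibitem{dRJLS} R. del Rio, S. Jitomirskaya, Y. Last, B. Simon, Operators with singular continuous spectrum IV, J. Anal. Math. 69 (1996) 153.
\bibitem{CS} J.-H. Chung, J. Shapiro, Topological classification of insulators: III. Non-interacting spectrally-gapped systems in all dimensions, arXiv:2602.12512.
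\bibitem{ST} J. Shapiro, C. Tauber, Strongly disordered Floquet topological systems, Ann. Henri Poincar\'e 20 (2019) 1837.
\bibitem{LCC} D. M. Long, P. J. D. Crowley, A. Chandran, Nonadiabatic topological energy pumps with quasiperiodic driving, Phys. Rev. Lett. 126 (2021) 106805.
\bibitem{LE} D. M. Long, D. V. Else, Topological phases of many-body localized systems: beyond eigenstate order, arXiv:2408.00825.
\bibitem{Kasparov} G. G. Kasparov, The operator $K$-functor and extensions of C*-algebras, Math. USSR Izv. 16 (1981) 513.
\bibitem{Cuntz} J. Cuntz, Generalized homomorphisms between C*-algebras and $KK$-theory, in: Lecture Notes in Math. 1031, Springer, 1983.
\bibitem{Schroeder} H. Schr\"oder, \emph{$K$-theory for real C*-algebras and applications}, Longman, 1993.
\bibitem{Paschke} W. L. Paschke, $K$-theory for commutants in the Calkin algebra, Pacific J. Math. 95 (1981) 427.
\bibitem{HR} N. Higson, J. Roe, \emph{Analytic $K$-homology}, Oxford University Press, 2000, Chapters 5 and 8 and Appendix B.
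\bibitem{Roe} J. Roe, Paschke duality for real and graded C*-algebras, Q. J. Math. 55 (2004) 325.
\bibitem{PSB} E. Prodan, H. Schulz-Baldes, Non-commutative odd Chern numbers and topological phases of disordered chiral systems, J. Funct. Anal. 271 (2016) 1150.
\bibitem{Kuiper} N. H. Kuiper, The homotopy type of the unitary group of Hilbert space, Topology 3 (1965) 19.
\bibitem{JP} B. E. Johnson, S. K. Parrott, Operators commuting with a von Neumann algebra modulo the set of compact operators, J. Funct. Anal. 11 (1972) 39.
\bibitem{Bott} R. Bott, The stable homotopy of the classical groups, Ann. Math. 70 (1959) 313.
\bibitem{SW} B. Simon, T. Wolff, Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians, Comm. Pure Appl. Math. 39 (1986) 75.
\bibitem{JL} V. Jak\v si\'c, Y. Last, Simplicity of singular spectrum in Anderson-type Hamiltonians, Duke Math. J. 133 (2006) 185.
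\bibitem{Aizenman} M. Aizenman, Localization at weak disorder: some elementary bounds, Rev. Math. Phys. 6 (1994) 1163.
\bibitem{AM} M. Aizenman, S. Molchanov, Localization at large disorder and at extreme energies: an elementary derivation, Commun. Math. Phys. 157 (1993) 245.
\bibitem{GKS} F. Germinet, A. Klein, J. H. Schenker, Dynamical delocalization in random Landau Hamiltonians, Ann. Math. 166 (2007) 215.
\end{thebibliography}

\end{document}
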